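# Self-normalized sums of random vectors: the whole moderate deviation range, and arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known relative-error approximations for multivariate self-normalized sums and Hotelling's statistic are restricted to fixed dimension and to levels $x\lesssim n^{1/6}$. We remove each restriction. In fixed dimension we find the exact tail asymptotics for all $x=o(\sqrt n)$, assuming only finite variances. With third moments the relative error is $O((1+x)/\sqrt n)$ up to $x=c\sqrt n$. For $x=o(n^{1/6})$ we prove the chi-square approximation with absolute constants and no restriction on the dimension.

## 1. Introduction and results

Let $X_1,\dots,X_n$ be independent centered vectors in $\mathbb R^d$ whose covariance matrices $\Sigma_i$ sum to $I_d$. Put
$$S=\sum_iX_i,\qquad A=\sum_iX_iX_i^\top,\qquad U^2=S^\top A^+S,\qquad \mathcal R(x)=\frac{P(U\ge x)}{P(\chi_d\ge x)}.$$
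The *i.i.d. case* means $X_i=Y_i/\sqrt n$, where the $Y_i$ are copies of a centered vector $Y$ with covariance $I_d$. Hotelling's statistic is an increasing function of $U$; see Section 5.

### Previous results

In the i.i.d. case with fixed $d$, Dembo and Shao [4] found the asymptotics of the logarithm of the tail for $x=o(\sqrt n)$. Liu and Shao [3] proved $\mathcal R(x)\to1$ for $x=o(n^{1/6})$ under a moment of order greater than three. Jing, Liu, Wang and Zhou [1] reduced this to a third moment.

The best result known to me is due to Liu, Shao, Shi and Xu [2, Theorem 2.1]. For $2<p\le3$ and $L_p=\sum_iE|X_i|^p$,
$$|\mathcal R(x)-1|\le C_d(1+x)^pL_p\qquad\text{whenever }(1+x)^pL_p\le c_d.\tag{1.1}$$
They treat $d\ge2$; the case $d=1$ is due to Jing, Shao and Wang [5]. Related Wasserstein bounds appear in [6].

For $d=1$, corrections to the normal tail are known from [7, 8]. Saddlepoint approximations at levels proportional to $\sqrt n$ are known under smoothness assumptions on the law [9].

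### New results

Let $g(y)=y-y^2/2$, and let $\nu$ be the uniform probability measure on the unit sphere. Define
$$K(\theta,\lambda)=\sum_i\log Ee^{\lambda g(\theta\cdot X_i)},\qquad
\mathcal I_x(u)=\inf_{r>0}\sup_{\lambda\ge0}\Big\{\frac{\lambda x^2}2-K(ru,\lambda)\Big\},$$
$$\Psi(x)=\int e^{x^2/2-\mathcal I_x(u)}\,\nu(du).$$
In the i.i.d. case, $\mathcal I_x(u)/n$ is Shao's self-normalized large deviation rate [10] for $u\cdot Y$ at level $x/\sqrt n$. Also put
$$\sigma_i^2=E|X_i|^2,\qquad\delta_i(r)=E\big[|X_i|^2\min(1,r|X_i|)\big],\qquad\delta(r)=\sum_i\delta_i(r).$$

**Theorem 1 (whole range).** For each $d\ge1$ there are $c_d,C_d>0$ with the following property. If $x>0$, $(1+x)\max_i\sigma_i\le2$ and $\delta:=\delta(1+x)\le c_d$, then
$$\Big|\frac{P(U\ge x)}{P(\chi_d\ge x)\,\Psi(x)}-1\Big|\le C_d\,\delta.\tag{1.2}$$
Moreover, uniformly in unit vectors $u$,
$$x^2/2-\mathcal I_x(u)=K(xu,1)+O_d(x^2\delta^2)=O_d(x^2\delta).\tag{1.3}$$

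Since $\delta\le(1+x)^{p-2}L_p$, the error in (1.2) is smaller than that in (1.1) by a factor $(1+x)^2$. In the range of (1.1), the condition on $\sigma_i$ is automatic by (3.1) below, and (1.2)–(1.3) give back (1.1). No density or non-lattice assumption is made.

**Corollary 2.** Consider the i.i.d. case with a fixed law.

(a) With no further assumption, $\mathcal R(x)/\Psi(x)\to1$ uniformly for $0<x\le a_n$, whenever $a_n=o(\sqrt n)$.

(b) If $E|Y|^p<\infty$ with $2<p\le3$, then $\mathcal R(x)/\Psi(x)=1+O\big(((1+x)/\sqrt n)^{p-2}\big)$ for $0<x\le c\sqrt n$.

(c) If $E|Y|^3<\infty$ and $x/n^{1/6}\to a\in(0,\infty)$, then
$$\mathcal R(x)\to\int\cosh\big(\tfrac13a^3E(u\cdot Y)^3\big)\,\nu(du).$$
Thus the chi-square approximation holds at the scale $n^{1/6}$ if and only if all third moments of $Y$ vanish.

(d) If $E|Y|^4<\infty$, then for $0<x\le c\sqrt n$,
$$\mathcal R(x)=e^{O((1+x)/\sqrt n+x^4/n)}\int\cosh\Big(\frac{x^3E(u\cdot Y)^3}{3\sqrt n}\Big)\,\nu(du).$$

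The rate in (b) for $p=3$ is optimal for $d=1$. Indeed, for Rademacher variables an atom of $U$ at $x\ge1$ carries at least a fraction $cx/\sqrt n$ of $P(U\ge x)$, so no approximation continuous in $x$ can do better.

**Theorem 3 (arbitrary dimension).** There are absolute constants $c,C>0$ such that the following holds in the i.i.d. case, for all $n$ and $d$. For $x\ge1$ put
$$L=n^{-1/2}\sup_{|u|=1}E|u\cdot Y|^3,\qquad D=x^2+\log(1/L).$$
If $L\le1/e$ and $D^{3/2}L\le c$, then
$$|\mathcal R(x)-1|\le CD^{3/2}L.$$
Consequently, $\sup_{0\le x\le a_n}|\mathcal R(x)-1|\to0$ whenever $(1+a_n)^3L\to0$. The dimension and the law may vary arbitrarily with $n$.

I do not know whether the logarithm in $D$ can be removed. The two-sample statistic, which [2] also treats, is not considered here.

### Methods

For Theorem 1 we localize the maximizer of $\sum_ig(\theta\cdot X_i)$ and use a different exponential tilt at each $\theta$. The tilt comes from the scalar theory [5, 10], and integrating over tilts is in the spirit of Siegmund and Yakir [11]. The main steps are a local limit estimate under second moments and an integration by parts on the sphere. The bound (1.1) is used only for $x<1$.

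For Theorem 3 we combine Stein's method with exact leave-one-out regression identities. A radial Stein equation is also used in [2], a ridge term is used in [1], and the self-bounding step follows an idea of Bolthausen [12].

## 2. Two rough bounds

Put $\Pi=\prod_i(1+|X_i|^2)$. Successive rank-one updates show that $\det A\le\det(I_d+A)\le\Pi$.

**Lemma 4.** Suppose only that the $X_i$ are independent and centered, with $\sum_i\Sigma_i\preceq I_d$.

(a) If $\sum_iE[X_iX_i^\top1\{|X_i|\le b\}]\succeq\frac34I_d$, then $P(A\not\succeq I_d/2)\le de^{-1/(24b^2)}$.

(b) The variable $V=S^\top(A+2I_d)^{-1}S$ satisfies $Ee^{V/4}\le2^d$. Hence
$$P(U\ge y,\ A\succeq I_d/2)\le2^de^{-y^2/20}.$$

*Proof.* (a) Consider a sum of independent positive semidefinite matrices of norm at most $b^2$, whose mean has least eigenvalue $\mu$. The matrix Chernoff inequality [13] states that
$$P(\lambda_{\min}\le t\mu)\le d\exp\{-(1-t)^2\mu/(2b^2)\},\qquad0\le t\le1.$$
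Apply it to the truncated matrices with $t=2/3$.

(b) We use the method of mixtures [14]. The inequality $e^{g(y)}\le1+y+y^2/2$ gives
$$E\exp\{\theta\cdot S-\tfrac12\theta^\top(A+I_d)\theta\}\le1.$$
Integrating against the standard normal law of $\theta$ gives $E[\det(A+2I_d)^{-1/2}e^{V/2}]\le1$. Also
$$E\det(A+2I_d)\le2^d\prod_i(1+\sigma_i^2/2)\le4^d.$$
Cauchy–Schwarz gives the first claim. The second follows because $U^2\le5V$ when $A\succeq I_d/2$. ∎

## 3. Proof of Theorem 1

In this section constants depend only on $d$, and $\delta$ is sufficiently small.

The function $\delta(r)$ is nondecreasing, and $\delta(ar)\le a\delta(r)$ for $a\ge1$. Moreover,
$$r^2\sigma_i^2\le1+r^2\delta_i(r),\qquad\text{and}\qquad r^2\sigma_i^4\le42r\sigma_i^3\le C\delta_i(r)\ \text{ if }r\sigma_i\le42.\tag{3.1}$$
For the last bound, restrict the expectation defining $\delta_i(r)$ to $\{|X_i|>\sigma_i/2\}$.

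Put $R=20\max(x,\delta^{-1/4})$ and $\varepsilon_r=\delta(1+r)$. The hypotheses and the first part of (3.1), applied at $r=\delta^{-1/4}$, give
$$(1+r)\max_i\sigma_i\le42,\qquad\varepsilon_r\le21\delta^{3/4}\qquad(0<r\le R).\tag{3.2}$$
Throughout we write $\theta=ru$ with $|u|=1$.

### 3.1. The rate function

Let $K_0(\theta,\lambda)=(\lambda^2-\lambda)r^2/2$. We claim that for $0<r\le R$, $\lambda\in[\frac14,3]$ and $j+k\le2$,
$$|\partial_\lambda^j\nabla_\theta^k(K-K_0)|\le Cr^{2-k}\varepsilon_r.\tag{3.3}$$
Considering $|y|\le1$ and $|y|>1$ separately gives
$$\big|\partial_\lambda^j\partial_y^k\{e^{\lambda g(y)}-1-\lambda y-\tfrac12(\lambda^2-\lambda)y^2\}\big|\le C|y|^{2-k}\min(1,|y|).$$
With $\pi_i=Ee^{\lambda g(\theta\cdot X_i)}$, this proves (3.3) with $\sum_i(\pi_i-1)$ in place of $K$.

Jensen's inequality, (3.2) and $g\le1/2$ give $c\le\pi_i\le C$. The corresponding derivatives of $\pi_i-1$ are $O(r^{2-k}\sigma_i^2)$, so those of $\log\pi_i-(\pi_i-1)$ are $O(r^{4-k}\sigma_i^4)$. Now (3.1) proves (3.3).

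Let $J(\theta)=\sup_{\lambda\ge0}\{\lambda x^2/2-K(\theta,\lambda)\}$. With $K_0$ in place of $K$, the maximizer and the maximum are
$$\lambda_0(r)=\frac{x^2+r^2}{2r^2},\qquad J_0(r)=\frac{(x^2+r^2)^2}{8r^2}.$$
Note that $J_0(x)=x^2/2$, $J_0'(x)=0$ and $J_0''(r)=\frac14+\frac{3x^4}{4r^4}$.

Let $x/2\le r\le R$, so that $\lambda_0\in[\frac12,\frac52]$. By convexity of $K$ in $\lambda$ and (3.3), the maximizer for $K$ is
$$\lambda(\theta)=\lambda_0(r)+O(\varepsilon_r).$$
At this point the implicit function theorem gives
$$\nabla J=-\nabla_\theta K,\qquad\nabla^2J=-\nabla_\theta^2K+\frac{\nabla_\theta K_\lambda(\nabla_\theta K_\lambda)^\top}{K_{\lambda\lambda}}.$$
The same formulas hold for $J_0$ and $K_0$. Therefore
$$|\nabla^k(J-J_0)|\le Cr^{2-k}\varepsilon_r\qquad(k=0,1,2;\ x/2\le r\le R).\tag{3.4}$$

Thus $r\mapsto J(ru)$ has second derivative in $[\frac15,C]$ on $[x/2,R]$, and its derivative at $x$ is $O(x\delta)$. Its minimum on this interval is attained at $r=\alpha x$, where $\alpha=\alpha(u)=1+O(\delta)$. The minimum equals $x^2/2+O(x^2\delta)$.

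This minimum is global:

- If $r\le x/2$, the choice $\lambda=2$ gives $J(ru)\ge0.7x^2$.
- If $r=3ax$ with $a\ge1$, then $g(ay)\le ag(y)$ gives $K(ru,\frac1{2a})\le K(3xu,\frac12)\le-x^2$. So $J(ru)\ge x^2$.

Hence $\mathcal I_x(u)=J(\alpha xu)$. Taylor's formula at the stationary points in $r$ and in $\lambda$ gives
$$\mathcal I_x(u)=J(xu)+O(x^2\delta^2)=x^2/2-K(xu,1)+O(x^2\delta^2).$$
Together with (3.3), this proves (1.3).

### 3.2. The case $x<1$

Here $\Psi(x)=1+O(\delta)$ by (1.3). Put $e_i=E[X_i1\{|X_i|>1\}]$, so that $|e_i|\le\delta_i(1)$. Let
$$X_i'=X_i1\{|X_i|\le1\}+\beta_ie_i/|e_i|,$$
where the $\beta_i$ are Bernoulli variables of mean $|e_i|$, independent of each other and of the sample. The last term is omitted if $e_i=0$.

The $X_i'$ are centered, and their covariances sum to $I_d+O(\delta)$. Also $\sum_iE|X_i'|^3\le8\delta$ and $\sum_iP(X_i'\ne X_i)\le2\delta$. Since $U$ is invariant under invertible linear maps, (1.1) with $p=3$ applies to the $X_i'$ and yields (1.2).

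From now on $x\ge1$. By (1.3), $P(\chi_d\ge x)\Psi(x)\ge ce^{-0.6x^2}$. We may therefore discard terms of size $O(\delta e^{-2x^2/3})$, which we call *negligible*.

### 3.3. Characteristic functions under the tilt

Fix $0<r\le R$ and $\lambda\in[\frac14,3]$. Put
$$G=\sum_ig(\theta\cdot X_i),\qquad W=\nabla_\theta G=S-A\theta.$$
Let $\tilde E$ denote expectation under the density $e^{\lambda G-K(\theta,\lambda)}$. The $X_i$ remain independent under this law. Put $\xi=(G-\tilde EG)/r$ and $m=\tilde EW$, and let $N$ be a standard normal vector.

We compare $(\xi,W,A)$ with $(u\cdot N,m+N,I_d)$. For $j\in\{0,1\}$, $s\in\mathbb R$ and $\eta=(\omega,M)$, with $\omega\in\mathbb R^d$ and $M$ symmetric, set
$$\mathcal D_j(s,\eta)=\tilde E\big[\Pi^je^{\mathrm i(s\xi+\omega\cdot W+\operatorname{tr}MA)}\big]-e^{jd}Ee^{\mathrm i(su\cdot N+\omega\cdot(m+N)+\operatorname{tr}M)}.$$

**Lemma 5.** We always have $|\mathcal D_j|\le C\varepsilon_r(1+|s|+|\eta|)^4$. There is $c_1>0$ such that
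$$|\mathcal D_j|\le C\varepsilon_re^{-s^2/20}\qquad\text{if }|\eta|\le|s|/2\text{ and }|s|\le c_1r/\varepsilon_r.$$

*Proof.* Write $\bar r=1+r$, $\delta_i=\delta_i(\bar r)$ and $y_i=\theta\cdot X_i$. Put
$$V_i=\big(g(y_i)/r,\ (1-y_i)X_i\big),\qquad V_i^0=(u\cdot X_i,X_i),\qquad\bar V_i=V_i-\tilde EV_i.$$
Then $\sum_i\bar V_i=(\xi,W-m)$ and $|V_i-V_i^0|\le2|y_i||X_i|$. We also have
$$|e^{\lambda g(y)}-1|+|y|^ke^{\lambda g(y)}\le C\min(1,|y|)\quad(1\le k\le3),\qquad|\pi_i-1|\le Cr^2\sigma_i^2.$$
Together with $EV_i^0=0$ and (3.1), these bounds give $|\tilde EV_i|\le Cr\sigma_i^2$ and
$$\|\tilde E\bar V_i\bar V_i^\top-EV_i^0V_i^{0\top}\|+\|\tilde EX_iX_i^\top-\Sigma_i\|\le C\delta_i,$$
$$\tilde E\big[(|\bar V_i|+|X_i|)^2\min\{1,\bar r(|\bar V_i|+|X_i|)\}\big]\le C\delta_i.$$

Let $a=(s,\omega)$ and $q_i=E(a\cdot V_i^0)^2$, so that $\sum_iq_i=|su+\omega|^2$. Apply Taylor's formula to $\bar V_i$, and to the difference of two independent copies of it. This gives
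$$\big|\tilde Ee^{\mathrm ia\cdot\bar V_i}-1+q_i/2\big|+\big||\tilde Ee^{\mathrm ia\cdot\bar V_i}|^2-1+q_i\big|\le C\delta_i|a|^2(1+|a|/\bar r).\tag{3.5}$$

Put $b_i=(1+j|X_i|^2)e^{\mathrm iX_i^\top MX_i}-1$. Then $|b_i|\le(1+|M|)|X_i|^2$ and
$$\big|b_i-j|X_i|^2-\mathrm iX_i^\top MX_i\big|\le C(1+|M|)^2|X_i|^2\min(1,|X_i|).$$
Define
$$\phi_i=\tilde E[(1+b_i)e^{\mathrm ia\cdot\bar V_i}],\qquad z_i=j\sigma_i^2-q_i/2+\mathrm i\operatorname{tr}M\Sigma_i.$$
The preceding estimates give $\phi_i=1+z_i+O(\delta_i(1+|s|+|\eta|)^3)$. Since $\operatorname{Re}z_i\le d$ and $\sigma_i^4\le C\delta_i$,
$$|\phi_i-e^{z_i}|\le C\delta_i(1+|s|+|\eta|)^4.\tag{3.6}$$
We have $|\mathcal D_j|=|\prod_i\phi_i-\prod_ie^{z_i}|$, and both $|\phi_i|$ and $|e^{z_i}|$ are at most $e^{C\sigma_i^2}$. Telescoping proves the first claim.

For the second claim, (3.5) and the bound on $|b_i|$ give
$$|\phi_i|^2\le1-t_i\le e^{-t_i},\qquad|e^{z_i}|^2\le e^{-t_i},$$
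where
$$t_i=q_i-C\delta_i|a|^2(1+|a|/\bar r)-C\sigma_i^2(1+|M|).$$
In particular $t_i\le1$, so omitting one factor from a product costs only a constant. In the stated range,
$$\sum_it_i\ge s^2/4-C(\varepsilon_r+c_1)s^2-C(1+|s|)\ge s^2/8-C$$
if $c_1$ and $\delta$ are small. Telescoping with (3.6) finishes the proof. ∎

Fix a smooth function $\zeta$ on symmetric matrices, with values in $[0,1]$. Let it equal one on $\{\|A-I_d\|\le1/4\}$ and be supported in $\{\|A-I_d\|<1/2\}$. Since $\zeta(I_d)=1$, Fourier inversion of $\zeta$ and the first bound of Lemma 5 give
$$\tilde E[\Pi(1-\zeta(A))]\le C\varepsilon_r.\tag{3.7}$$

### 3.4. A local limit estimate

Fix a smooth radial probability density $\kappa$ supported in $\{|w|\le1/100\}$. Put
$$Q(W,A)=\tfrac12W^\top A^{-1}W,\qquad\Omega(W,A)=\zeta(A)\det A\,\kappa(W)e^{\lambda Q},\qquad\psi(y)=e^{-\lambda y}1\{y\ge0\},$$
$$\Gamma(\theta,\lambda,m)=rE\big[\kappa(m+N)e^{-\lambda\theta\cdot N}1\{\theta\cdot N+\tfrac12|m+N|^2\ge0\}\big].$$

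**Lemma 6.** For $1/2\le r\le R$,
$$r\tilde E[\Omega\,\psi(r\xi+Q)]=\Gamma(\theta,\lambda,m)+O(\varepsilon_r),\qquad r\tilde E[\Pi(1-\zeta(A))\psi(r\xi+1)]=O(\varepsilon_r).$$

*Proof.* By Fourier inversion, write
$$\Omega e^{\mathrm isQ/r}=\int a_s(\eta)e^{\mathrm i(\omega\cdot W+\operatorname{tr}MA)}\,d\eta.$$
Since $\Omega$ is smooth and compactly supported, $|a_s|\le C$. On its support, $|\nabla Q|/r\le1/4$.

Suppose $|\eta|\ge|s|/2$. The phase in the integral defining $a_s(\eta)$ then has derivative of modulus at least $|\eta|/2$ in the direction $\eta$. All its derivatives are $O(|\eta|)$. Repeated integration by parts gives $|a_s(\eta)|\le C_k(1+|\eta|)^{-k}$ for every $k$.

Let $\mu_1$ be the tilted law of $r\xi+Q$, weighted by $\Omega$. Let $\mu_0$ be the corresponding measure for $(u\cdot N,m+N,I_d)$. Put $h=\varepsilon_r/c_1$ and $s=rt$. Splitting the $\eta$-integral at $|\eta|=|s|/2$ and using Lemma 5 gives
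$$|\hat\mu_1(t)-\hat\mu_0(t)|\le\frac{C\varepsilon_r}{(1+r|t|)^2},\qquad|\hat\mu_0(t)|\le\frac C{(1+r|t|)^2}\qquad(|t|\le1/h).\tag{3.8}$$
The second bound uses $e^{-|su+\omega|^2/2}\le e^{-s^2/8}$ for $|\eta|\le|s|/2$.

Let $k$ be the probability density proportional to $(\sin(y/4)/y)^4$, and put $k_h(y)=k(y/h)/h$. The Fourier transform of $k_h$ vanishes outside $[-1/h,1/h]$. By (3.8), the densities $\mu_1*k_h$ and $\mu_0*k_h$ are at most $C/r$ and differ by at most $C\varepsilon_r/r$.

Both measures are positive, and $k\ge c$ on $[-1,1]$. Hence each gives mass at most $C(v+h)/r$ to any interval of length $v$. Now $\psi$ has total variation $2$ and $k$ has a finite first moment. So convolution with $k_h$ changes $\int\psi\,d\mu_1$ and $\int\psi\,d\mu_0$ by at most $Ch/r$. Since $\int\psi(y)\,dy\le4$, the first claim follows.

For the second claim, let $\mu_1$ be the tilted law of $r\xi+1$ weighted by $\Pi(1-\zeta(A))$, and let $\mu_0=0$. Lemma 5 with $j=1$ and the rapid decay of $\hat\zeta$ again give (3.8). The same smoothing argument applies. ∎

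**Lemma 7.** Write $m=\mu u+m_\perp$ with $m_\perp\perp u$. Then
$$\Gamma(ru,\lambda,m)=\gamma(1/r,\lambda,\mu)+O(|m_\perp|^2),$$
where $\gamma$ is a bounded Lipschitz function on $(0,4]\times[\frac14,3]\times\mathbb R$.

*Proof.* Define $\gamma(1/r,\lambda,\mu)=\Gamma(ru,\lambda,\mu u)$, which does not depend on $u$. Let $\varphi$ be the standard normal density. Let $F$ be the density of the image of
$$\kappa(w)e^{\lambda|w|^2/2}\varphi(w-\mu u)\,dw$$
under the map $w\mapsto y=u\cdot w+|w|^2/(2r)$.

Near the support of $\kappa$, the derivative of this map in the direction $u$ lies in $[\frac12,\frac32]$. Changing variables in that direction shows that $F$ and its first derivatives in $(y,1/r,\lambda,\mu)$ are bounded. The assertions about $\gamma$ follow from
$$\gamma=\int_0^\infty e^{-\lambda t}F(\mu+t/r)\,dt.$$

Adding $m_\perp$ to the mean multiplies the integrand in $w=m+N$ by $e^{w\cdot m_\perp-|m_\perp|^2/2}$. By the symmetry $w_\perp\mapsto-w_\perp$, this factor may be replaced by $\cosh(w\cdot m_\perp)e^{-|m_\perp|^2/2}$. The latter lies in $[1-|m_\perp|^2/2,\,1]$ because $|w|\le1$. ∎

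### 3.5. Integration over $\theta$

If $A\succ0$, then
$$\int\det A\,\kappa(S-A\theta)\,d\theta=1,\qquad U^2/2=G+Q(W,A).$$
Apply Lemma 4(a) with $b=8\delta/(1+x)$, for which $\sum_iE[|X_i|^21\{|X_i|>b\}]\le1/8$. It gives
$$P(A\not\succeq I_d/2)\le de^{-c(1+x)^2/\delta^2},\tag{3.9}$$
which is negligible. Up to a negligible term, therefore, $P(U\ge x)=\int p(\theta)\,d\theta$, where
$$p(\theta)=E[\det A\,\kappa(W)1\{U\ge x,\ A\succeq I_d/2\}].$$
With $Z=G-x^2/2$, the change of measure gives
$$p(\theta)=e^{K(\theta,\lambda)-\lambda x^2/2}\,\tilde E[\det A\,\kappa(W)e^{-\lambda Z}1\{Z+Q\ge0,\ A\succeq I_d/2\}].\tag{3.10}$$

Insert $1=\zeta(A)+(1-\zeta(A))$ in the last expectation. The first part of the integrand is $\Omega\psi(Z+Q)$. The second is at most $C\Pi(1-\zeta(A))\psi(Z+1)$, because $Q\le1$ on its support.

**Large $r$.** On the support of the integrand, $|\theta-A^{-1}S|\le0.02$. If $r>R$, it follows that $U^2\ge R^2/8$. Lemma 4(b) gives $\int_{r>R}p\le2^de^{-R^2/160}$, which is negligible.

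**Small $r$.** If $r\le x/2$ and $\zeta(A)\kappa(W)>0$, then $U=|A^{1/2}\theta+A^{-1/2}W|<x$. So only the second part contributes. Taking $\lambda=2$ and using (3.3) and (3.7) gives $p(\theta)\le C\delta e^{-0.7x^2}$. The integral over this ball is negligible.

**The range $x/2\le r\le R$.** Take $\lambda=\lambda(\theta)$. Then $\tilde EG=x^2/2$, $Z=r\xi$ and $m=-\nabla J/\lambda$. By (3.10) and Lemmas 6 and 7,
$$p(\theta)=r^{-1}e^{-J(\theta)}\big\{\gamma(1/r,\lambda,-\partial_rJ/\lambda)+O(\varepsilon_r+|m_\perp|^2)\big\}.$$

The tangential drift $m_\perp$ need not be small pointwise, but it is small on average. Put $j(u)=J(ru)$. Since $J_0$ is radial, (3.4) bounds the spherical Laplacian of $j$ by $Cr^2\varepsilon_r$. Integration by parts on the sphere gives
$$\int|m_\perp|^2e^{-j}\,d\nu\le\frac{16}{r^2}\int|\nabla_{\mathbb S}j|^2e^{-j}\,d\nu=\frac{16}{r^2}\int(\Delta_{\mathbb S}j)e^{-j}\,d\nu\le C\varepsilon_r\int e^{-j}\,d\nu.$$
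For $d=1$ we simply have $m_\perp=0$. Let $s_d$ be the area of the unit sphere, with $s_1=2$. Up to a negligible term,
$$P(U\ge x)=\int\nu(du)\ s_d\int_{x/2}^Rr^{d-2}e^{-J(ru)}\big\{\gamma(1/r,\lambda,-\partial_rJ/\lambda)+O(\varepsilon_r)\big\}\,dr.\tag{3.11}$$

Next apply the same localization and tilt to the Gaussian model $S=N$, $A=I_d$. Its cumulant function is $K_0$, and (3.10) becomes the exact formula
$$p_0(\rho u)=\rho^{-1}e^{-J_0(\rho)}\gamma_0(\rho),\qquad\gamma_0(\rho)=\gamma\big(1/\rho,\lambda_0(\rho),-J_0'(\rho)/\lambda_0(\rho)\big).$$
The function $p_0$ vanishes for $\rho<x-0.01$, and its integral over $\rho>R/2$ is negligible. Hence, with $\alpha=\alpha(u)$ from Section 3.1,
$$s_d\int_{x/(2\alpha)}^{R/\alpha}\rho^{d-2}e^{-J_0(\rho)}\gamma_0(\rho)\,d\rho=P(\chi_d\ge x)(1+O(\delta)).\tag{3.12}$$

Fix $u$, substitute $r=\alpha\rho$ in (3.11), and put $v=1+|\rho-x|$. Then $\varepsilon_r\le C\delta v$. By (3.4) and the formula for $J_0''$,
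$$\frac{d^2}{d\rho^2}J(\alpha\rho u)=J_0''(\rho)+O(\delta v).$$
Both $J(\alpha\rho u)$ and $J_0(\rho)$ are stationary at $\rho=x$. Integrating from that point gives
$$\partial_rJ(\alpha\rho u)=J_0'(\rho)+O(\delta v^2),\qquad J(\alpha\rho u)-\mathcal I_x(u)=J_0(\rho)-x^2/2+O(\delta v^3).$$
Also $\lambda=\lambda_0(\rho)+O(\delta v)$, $1/r=1/\rho+O(\delta)$ and $|J_0'(\rho)|\le Cv$. By strong convexity, both $J(\alpha\rho u)-\mathcal I_x(u)$ and $J_0(\rho)-x^2/2$ are at least $(\rho-x)^2/12$.

Since $\gamma$ is bounded and Lipschitz, the inner integral in (3.11) equals
$$e^{-\mathcal I_x(u)}\int_{x/(2\alpha)}^{R/\alpha}\rho^{d-2}\Big\{e^{x^2/2-J_0(\rho)}\gamma_0(\rho)+O\big(\delta v^3e^{-(\rho-x)^2/12}\big)\Big\}\,d\rho.$$
The error term integrates to $O(\delta x^{d-2})$, and $x^{d-2}\le Ce^{x^2/2}P(\chi_d\ge x)$. By (3.12), $s_d$ times the inner integral is
$$e^{x^2/2-\mathcal I_x(u)}P(\chi_d\ge x)(1+O(\delta)),$$
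uniformly in $u$. Integrating over $u$ proves (1.2). ∎

### 3.6. Proof of Corollary 2

Here $\sigma_i^2=d/n$ and $\delta=E[|Y|^2\min(1,(1+x)|Y|/\sqrt n)]$. Dominated convergence gives (a), and $\min(1,t)\le t^{p-2}$ gives (b).

Under a third moment, $x^2\delta^2=O((1+x)^4/n)$. Put $s=x/\sqrt n$. The bound $|e^{g(y)}-1-y+y^3/3|\le C\min(|y|^3,y^4)$ gives, uniformly in $u$,
$$K(xu,1)=-\frac{x^3E(u\cdot Y)^3}{3\sqrt n}+O\big(nE\min(|sY|^3,|sY|^4)+ns^6\big).$$
The error is $o(1)$ in case (c), by dominated convergence, and $O(x^4/n)$ in case (d). Apply (1.3) and the symmetry $u\mapsto-u$. ∎

## 4. Proof of Theorem 3

In this section all constants are absolute. Put $\epsilon=D^{3/2}L$. We will use $1/n\le L^2$ and $L\ge e^{-D}$.

Let $F$, $\bar F$ and $p$ now denote the distribution function, tail and density of $\chi_d^2$. Chernoff's bound gives $F(w)\le(ew/d)^{d/2}$ for $w\le d$. In particular, $F(w)\le\sqrt{ew/d}$ for all $w$. Comparison with $\chi_1^2$ gives $\bar F(w)\ge ce^{-w}$.

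### 4.1. Reductions

It suffices to treat $d\le20D$. For larger $d$, the statistic $U$ dominates the statistic formed from the first $d'=\lfloor20D\rfloor$ coordinates. Moreover $P(\chi_{d'}<x)\le e^{-D}\le L$. The result for $d'$ then shows that both $P(U\ge x)$ and $P(\chi_d\ge x)$ equal $1-O(\epsilon)$.

Write $X=X_n$. Minkowski's and Hölder's inequalities give, for unit $u$,
$$nE|X|^3\le d^{3/2}L,\qquad nE[(u\cdot X)^21\{|X|>b\}]\le\sqrt d\,L/b.\tag{4.1}$$
Thus Lemma 4(a) applies with $b=8\sqrt d\,L$, both to the full sample and to its first $n-1$ members.

Put
$$B=A+LI_d,\qquad\hat\theta=B^{-1}S,\qquad T=S^\top B^{-1}S.$$
Let $A_*,B_*,\theta_*,T_*$ be the same quantities with $X$ deleted. We have $T\le U^2$ and $T\le2V/L$, with $V$ as in Lemma 4. For small $\epsilon$, that lemma gives
$$P(A\not\succeq I_d/2\ \text{ or }\ T\ge800D)\le Ce^{-20D},\qquad ET^3\le C(d/L)^3.\tag{4.2}$$
The same bounds hold for $A_*$ and $T_*$. Also $\bar F(800D)\le e^{-20D}$.

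### 4.2. The Stein equation

Define
$$a(w)=\frac{F(w)}{2wp(w)}=\frac12\int_0^1s^{d/2-1}e^{w(1-s)/2}\,ds,\qquad b(w)=\frac{\bar F(w)}{2wp(w)}=\frac12\int_1^\infty s^{d/2-1}e^{w(1-s)/2}\,ds.$$
Then $0\le a^{(j)}\le2^{-j}a$, and $b$ is convex and decreasing. Restricting the last integral to $[1,1+1/w]$ gives $b(w)\ge c/w$ for $w\ge1/2$. Hence
$$p(w)\le C\bar F(w)\qquad(w\ge1/2).\tag{4.3}$$

For $t\ge1/2$, let $f_t(w)=\bar F(t)a(w)$ if $w\le t$, and $f_t(w)=F(t)b(w)$ if $w>t$. This function is continuous and satisfies
$$(w-d)f_t(w)-2wf_t'(w)=1\{w\ge t\}-\bar F(t)\qquad(w\ne t).\tag{4.4}$$
Since $2tp(t)=E[(\chi_d^2-d)1\{\chi_d^2\ge t\}]$, we have
$$\frac1{f_t(t)}=E[\chi_d^2\mid\chi_d^2\ge t]-E[\chi_d^2\mid\chi_d^2<t]\ge E[\chi_d^2-t\mid\chi_d^2\ge t]\ge c,$$
where the last step uses (4.3).

Put $k(w)=\bar F(t)\{1+a(w\wedge t)\}$. This function is nondecreasing, and
$$k\le C,\qquad k(w+1)\le Ck(w),\qquad k(t)=\bar F(t)+F(t)b(t)\ge c/t.$$
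We claim that for $w\ne t$,
$$|f_t(w)|+|f_t'(w)|\le Ck(w),\qquad|f_t''(w)|\le Ck(w)\Big(1+\frac d{1+w}\Big).\tag{4.5}$$
For $w<t$ this follows from the bounds on $a^{(j)}$. At $t$ the derivative jumps by $-1/(2t)$, from a nonnegative value to a nonpositive one. Convexity of $b$ then gives $|f_t'(w)|\le1/(2t)\le Ck(w)$ for $w>t$. Finally, differentiating (4.4) gives $2wf_t''=f_t+(w-d-2)f_t'$. This proves (4.5).

Let $h=M\sqrt D\,L$, where $M$ is a large absolute constant to be chosen. The constants $C$ below do not depend on $M$, and we take $\epsilon$ small enough that $h\le1/8$.

Fix $t\in[\frac12+2h,\,800D]$. Let $\mathcal J$ be either $[t-h,t]$ or $[t,t+h]$, and put $f=h^{-1}\int_{\mathcal J}f_s\,ds$. Then $f'$ is locally Lipschitz. The function $f$ satisfies (4.5), except that $f''$ has the additional term $-1_{\mathcal J}(w)/(2wh)$. By (4.4),
$$\Xi:=E[(T-d)f(T)-2Tf'(T)]=\frac1h\int_{\mathcal J}\{P(T\ge s)-\bar F(s)\}\,ds.\tag{4.6}$$

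### 4.3. Leaving one observation out

Put $y=\theta_*\cdot X$, $\ell=X^\top B^{-1}X\in[0,1]$ and $v=\hat\theta\cdot X$. The Sherman–Morrison formula gives
$$\ell\le X^\top B_*^{-1}X,\qquad v=\ell+(1-\ell)y,\qquad q:=T-T_*=1-(1-\ell)(1-y)^2\le1.$$
We also have the identities
$$\sum_i\hat\theta\cdot X_i=T,\qquad\sum_i(\hat\theta\cdot X_i)^2=T-L|\hat\theta|^2,\qquad\sum_iX_i^\top B^{-1}X_i=d-L\operatorname{tr}B^{-1}.$$
By exchangeability and $E[yf(T_*)]=0$,
$$\Xi=nE\mathcal E-LE[\operatorname{tr}(B^{-1})f(T)+2|\hat\theta|^2f'(T)],\tag{4.7}$$
where
$$\mathcal E=(1-\ell)yf(T)-yf(T_*)-2v^2f'(T).$$

Since $q\le1$, both $|f|$ and $|f'|$ are at most $Ck(T_*)$ between $T_*$ and $T$. If $|y|>1$, this gives $|\mathcal E|\le Ck(T_*)|y|^3$.

If $|y|\le1$, then $|q|\le3$, $q=2y+O(y^2+\ell)$ and $v^2=y^2+O(\ell|y|+\ell^2)$. Therefore
$$\mathcal E=2y^2\int_0^1\{f'(T_*+sq)-f'(T)\}\,ds+O\big(k(T_*)(|y|^3+\ell^{3/2})\big).$$
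The additional term in $f''$ contributes at most
$$\frac Ct\min(1,|q|/h)\,1\{|T_*-t|\le h+|q|\}\le\frac{C|q|\,1\{|T_*-t|\le4\}}{t(h+|T_*-t|)}$$
to the oscillation of $f'$. In both cases, then,
$$|\mathcal E|\le Ck(T_*)(|y|^3+\ell^{3/2})+Cy^2(|y|+\sqrt\ell)\Big\{k(T_*)\Big(1+\frac d{1+T_*}\Big)+\frac{1\{|T_*-t|\le4\}}{t(h+|T_*-t|)}\Big\}.\tag{4.8}$$

Let $\mathcal G=\{A_*\succeq I_d/2,\ T_*\le800D\}$, and let $E_X$ denote integration over $X$ alone. On $\mathcal G$ we have $|\theta_*|^2\le2T_*$ and $\ell\le2|X|^2$. The definition of $L$, (4.1) and Hölder's inequality give
$$nE_X(|y|^3+\ell^{3/2})\le CL(T_*+d)^{3/2},\qquad nE_X[y^2(|y|+\sqrt\ell)]\le CLT_*\sqrt{T_*+d}.\tag{4.9}$$
Put $\Lambda(w)=(d+w\wedge800D)^{3/2}k(w)$. Then on $\mathcal G$,
$$nE_X|\mathcal E|\le CL\Big\{\Lambda(T_*)+\sqrt D\,\frac{1\{|T_*-t|\le4\}}{h+|T_*-t|}\Big\}.$$

On $\mathcal G$ we also have $E_X(y^2+\ell)\le CD/n\le CDL^2$. For large $M$, it follows that $|T-T_*|\le h$ with conditional probability at least $1/2$. After taking expectations in the last display, we may therefore replace $T_*$ by $T$ and $4$ by $5$, at the cost of a constant factor.

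Off $\mathcal G$, use $|\theta_*|^2\le T_*/L$ and $\ell\le|X|^2/L$. Then (4.9) holds with an extra factor $L^{-3/2}$. Since $h\ge L$ and $k\le C$, (4.8) gives $nE_X|\mathcal E|\le CL^{-3/2}(T_*+d)^{3/2}$. By (4.2) and Cauchy–Schwarz, the contribution of $\mathcal G^c$ is at most
$$CL^{-3}d^{3/2}e^{-10D}\le CL\bar F(D).$$

The integrand in the last term of (4.7), including its factor $L$, is at most $CL\Lambda(T)$ in modulus on $\{A\succeq I_d/2,\ T\le800D\}$. Elsewhere it is at most $C(d+T)$, which contributes at most $CL\bar F(D)$ by (4.2). Altogether,
$$|\Xi|\le CL\Big\{E\Lambda(T)+\sqrt D\,E\frac{1\{|T-t|\le5\}}{h+|T-t|}+\bar F(D)\Big\}.\tag{4.10}$$

### 4.4. Closing the estimate

Put $H(s)=\bar F(s\wedge D)$ and $\tau(s)=\min(1,s-\frac12)$. Define the finite quantity
$$\Delta=\sup_{s>1/2}\frac{\tau(s)\,|P(T\ge s)-\bar F(s)|}{H(s)}.$$
For every $s$ we have $P(T\ge s)\le C(1+\Delta)H(s)$ and $H(s)\le\bar F(s)+\bar F(D)$. Since $\Lambda$ is nondecreasing and at most $CD^{3/2}$,
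$$E\Lambda(T)\le C(1+\Delta)\{E\Lambda(\chi_d^2)+D^{3/2}\bar F(D)\}.$$
Using $f_t(t)\le C$ and $F(w)\le\min(1,\sqrt{ew/d})$, we find
$$E\Lambda(\chi_d^2)\le CD^{3/2}\bar F(t)+\bar F(t)\int_0^t(d+w)^{3/2}\frac{F(w)}{2w}\,dw\le CD^{3/2}\bar F(t).$$
Thus
$$E\Lambda(T)\le C(1+\Delta)D^{3/2}H(t).\tag{4.11}$$

Next, for $0<s\le5$,
$$P(|T-t|\le s)\le CH(t)(s+\Delta)/\tau(t).$$
For $s<\tau(t)/2$ this follows from the definition of $\Delta$ and (4.3). For larger $s$ it follows from $P(T\ge t-5)\le C(1+\Delta)H(t)$. Integrating in $s$ gives
$$E\frac{1\{|T-t|\le5\}}{h+|T-t|}\le\frac{CH(t)}{\tau(t)}\Big\{\log\frac1h+\frac\Delta h\Big\}.\tag{4.12}$$

Use (4.6) with both choices of $\mathcal J$, together with (4.3) and (4.10)–(4.12). Since $h\le M\epsilon$ and $\log(1/h)\le D$, we obtain
$$\frac{\tau(t)\,|P(T\ge t)-\bar F(t)|}{H(t)}\le CM\epsilon+C(\epsilon+1/M)\Delta.$$
This also holds for $\frac12<t<\frac12+2h$, because $\tau(t)\le2h$ there. It holds for $t>800D$ by (4.2). Take the supremum over $t$, choose $M$ large, and then take $\epsilon$ small. The result is $\Delta\le C'\epsilon$ for an absolute constant $C'$.

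On $\{A\succeq I_d/2\}$ we have $T\le U^2\le(1+2L)T$. Apply the bound on $\Delta$ at $x^2$ and at $x^2/(1+2L)\ge3/4$. These levels differ by at most $2\epsilon$. With (4.2) and (4.3), this proves $|\mathcal R(x)-1|\le C\epsilon$.

The final assertion of Theorem 3 follows at once for $x\ge1$. For $x<1$, pass to a subsequence along which $d$ is either constant or tends to infinity. In the first case use Theorem 1. In the second, $P(U\ge x)\ge P(U\ge1)\to1$ and $P(\chi_d\ge x)\to1$. ∎

## 5. Hotelling's statistic

As in [1], let $T_H^2=S^\top(A-SS^\top/n)^{-1}S$, with $T_H=0$ if the matrix is singular.

**Proposition 8.** The estimate (1.2) remains true with $P(U\ge x)$ replaced by
$$P\Big(T_H^2\ge\frac{x^2}{1-x^2/n}\Big).$$
So does the bound in Theorem 3, provided also that $dDL^2\le c$.

*Proof.* When $A-SS^\top/n$ is nonsingular, Sherman–Morrison gives $T_H^2=U^2/(1-U^2/n)$. If $A\succ0$, singularity is equivalent to $U^2=n$. For $x^2<n$, Lemma 4(b) therefore shows that the two probabilities differ by at most
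$$P(A\not\succeq I_d/2)+2^de^{-n/20}.$$

In Theorem 1, (3.1) and Hölder's inequality give $\delta\ge c(1+x)\sum_i\sigma_i^3\ge c(1+x)/\sqrt n$. So $x^2<n$, and by (3.9) both terms are $O(e^{-c(1+x)^2/\delta^2})$. This is absorbed in (1.2).

In Theorem 3, $n\ge L^{-2}\ge dD/c$ and $d\le L^{-2}\le e^{2D}$. For small $c$, (4.1) and Lemma 4(a) bound both terms by $e^{-2D}\le CL\,P(\chi_d\ge x)$. ∎

## References

1. B.-Y. Jing, Y. Liu, S. Wang, W. Zhou, *A geometric proof of multivariate self-normalized moderate deviations via ridge regularization*, arXiv:2611.05822.
2. S.-H. Liu, Q.-M. Shao, H. Shi, J.-Y. Xu, *Sharp moderate deviations and uniform Berry–Esseen bounds for Hotelling's $T^2$-statistic via Stein's method*, arXiv:2611.08074.
3. W. Liu, Q.-M. Shao, *A Cramér moderate deviation theorem for Hotelling's $T^2$-statistic with applications to global tests*, Ann. Statist. 41 (2013), 296–322.
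4. A. Dembo, Q.-M. Shao, *Large and moderate deviations for Hotelling's $T^2$-statistic*, Electron. Commun. Probab. 11 (2006), 149–159.
5. B.-Y. Jing, Q.-M. Shao, Q. Wang, *Self-normalized Cramér-type large deviations for independent random variables*, Ann. Probab. 31 (2003), 2167–2215.
6. Z.-J. Cai, X. Fang, *Third-moment $p$-Wasserstein bounds for self-normalized central limit theorems*, arXiv:2612.12753.
7. Q. Wang, *Limit theorems for self-normalized large deviation*, Electron. J. Probab. 10 (2005), 1260–1285; and *Refined self-normalized large deviations for independent random variables*, J. Theoret. Probab. 24 (2011), 307–329.
8. L. Gao, Q.-M. Shao, J. Shi, *Refined Cramér-type moderate deviation theorems for general self-normalized sums with applications to dependent random variables and winsorized mean*, Ann. Statist. 50 (2022).
9. B.-Y. Jing, Q.-M. Shao, W. Zhou, *Saddlepoint approximation for Student's $t$-statistic with no moment conditions*, Ann. Statist. 32 (2004).
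10. Q.-M. Shao, *Self-normalized large deviations*, Ann. Probab. 25 (1997), 285–328.
11. D. Siegmund, B. Yakir, *Tail probabilities for the null distribution of scanning statistics*, Bernoulli 6 (2000).
12. E. Bolthausen, *An estimate of the remainder in a combinatorial central limit theorem*, Z. Wahrsch. Verw. Gebiete 66 (1984).
13. J. A. Tropp, *User-friendly tail bounds for sums of random matrices*, Found. Comput. Math. 12 (2012), 389–434.
14. V. H. de la Peña, T. L. Lai, Q.-M. Shao, *Self-Normalized Processes*, Springer, 2009.
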